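# A one-page proof of the Le–Sesum extension theorem for mean curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le and Sesum, and independently Xu, Ye and Zhao, proved that a closed mean curvature flow in $\mathbb R^{n+1}$ extends past time $T$ if its second fundamental form is bounded below and its mean curvature lies in $L^\alpha$ of space-time for some $\alpha\ge n+2$. We prove this by testing the equation for $|H|^\alpha$ against one Gaussian and integrating in time. The proof needs no Sobolev inequality, iteration, cutoff function or compactness theorem. It also gives an explicit curvature bound.

## 1. Introduction

Let $M$ be a closed $n$-manifold, $n\ge1$, and let $0<T<\infty$. Let $F:M\times[0,T)\to\mathbb R^{n+1}$ be a smooth family of immersions moving by mean curvature:
$$\partial_tF=-H\nu=\Delta F .$$
Write $g$, $d\mu_t$ and $A=(h_{ij})$ for the induced metric, the induced measure and the second fundamental form.

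**Theorem 1** (Le–Sesum [LS1, Theorem 1.2]; Xu–Ye–Zhao [XYZ, Theorem 1.2]). *Suppose that*

*(i) $h_{ij}\ge -Bg_{ij}$ on $M\times[0,T)$ for some constant $B\ge0$, and*

*(ii) $\int_0^T\!\int_M|H|^\alpha\,d\mu_t\,dt<\infty$ for some $\alpha\ge n+2$.*

*Then the flow extends smoothly past time $T$.*

### Previous proofs

The known proofs follow three routes.

1. **Moser iteration.** Le and Sesum [LS1] pass from the Michael–Simon inequality to a parabolic Sobolev inequality and a reverse Hölder inequality. They then run a Moser iteration with a critical potential on rescaled flows. The proof in [XYZ, §3] combines a Moser iteration with a compactness theorem. Le [L] used Moser iteration to obtain a logarithmic improvement.

2. **Compactness.** This is the shortest route I know of in the literature. By (i), $|A|\le |H|+\text{const}$, so it is enough to show that $A\in L^{n+2}$ excludes a singularity. That is done in [XYZ, Theorem 1.1] and [LS2, Theorem 1.6] by rescaling at points of maximal curvature and extracting a smooth limit flow. The argument is short because it quotes a compactness theorem for mean curvature flows [CH]. That theorem requires scale-invariant estimates for the derivatives of $A$, uniform local parametrizations, and the construction of a limit manifold and a limit immersion.

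3. **Local regularity.** There are $\varepsilon$-regularity and partial regularity theorems under integral bounds on $A$, due to Le–Sesum [LS2, Theorem 1.7], Han–Sun [HS] and Ecker [E2]. They give more information, at the cost of localizing the estimates.

### What is new

The contribution is the proof in Section 2, which to my knowledge has not appeared before. It rests on two observations.

- Until $|H|$ first reaches a large value $Q$, the equation for $H$ is a linear heat equation whose potential is at most $4Q^2$ on all of $M$.
- Hypothesis (ii) is global, so nothing has to be localized. It suffices to have a global $L^1$–$L^\infty$ bound for this linear equation, and one integration by parts against a Gaussian supplies it.

Thus the compactness theorem of the second route is replaced by a few lines of calculus, all written out below. The argument treats every $n\ge1$ and every $\alpha\ge n+2$ at once. Unlike the compactness proof, it gives explicit constants (Section 3).

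The Gaussian computation is Huisken's monotonicity formula [H2], in the weighted form of Ecker and Huisken [EH]. The idea of using it to bound subsolutions comes from [EH] and from Ecker's local mean value inequality [E1, Chapter 4]. Our lemma is a more elementary, global version of that inequality. Working at a running maximum of the curvature is standard, and is done in [LS1] and [XYZ].

### What is assumed

We use two basic facts from [H1]; see [M, Chapter 2] for general closed immersed hypersurfaces. They are also the starting point of [LS1] and [XYZ]. The first is the pair of evolution equations
$$\partial_t\,d\mu_t=-H^2\,d\mu_t,\qquad \partial_tH=\Delta H+|A|^2H. \tag{1}$$
The second is the **continuation criterion**: if $|A|$ is bounded on $M\times[0,T)$, then the flow extends smoothly past $T$. We use the criterion only to turn our curvature bound into an extension.

## 2. The proof

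**Lemma.** *Let $0<s<T$. Let $u\ge0$ be a $C^2$ function on $M\times[0,s]$ with $\partial_tu\le\Delta u+Lu$ for a constant $L$. Then for all $p\in M$ and $0<\tau\le s$,*
$$\int_M u(\cdot,s-\tau)\,d\mu_{s-\tau}\ \ge\ (4\pi\tau)^{n/2}\,e^{-L\tau}\,u(p,s).$$

*Proof.* Translate so that $F(p,s)=0$. For $t<s$ put
$$\tau=s-t,\qquad w=\langle F,\nu\rangle,\qquad \rho=(4\pi\tau)^{-n/2}e^{-|F|^2/4\tau}.$$
We have $\partial_t|F|^2=-2Hw$, $\ \Delta|F|^2=2n-2Hw$ and $\big|\nabla|F|^2\big|^2=4(|F|^2-w^2)$. Hence
$$\frac{\partial_t\rho}{\rho}=\frac n{2\tau}+\frac{Hw}{2\tau}-\frac{|F|^2}{4\tau^2},\qquad
\frac{\Delta\rho}{\rho}=-\frac n{2\tau}+\frac{Hw}{2\tau}+\frac{|F|^2-w^2}{4\tau^2},$$
and so $\partial_t\rho+\Delta\rho-H^2\rho=-\big(H-\frac w{2\tau}\big)^2\rho\le0$. By (1) and integration by parts,
$$\frac d{dt}\int_M u\rho\,d\mu_t=\int_M\Big[(\partial_tu-\Delta u)\rho+u\,(\partial_t\rho+\Delta\rho-H^2\rho)\Big]d\mu_t\le L\int_M u\rho\,d\mu_t .$$
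Thus $I(t)=e^{L\tau}\int_M u\rho\,d\mu_t$ is nonincreasing in $t$.

Take coordinates $y$ centered at $p$ with $g_{ij}(p,s)=\delta_{ij}$. Restrict the integral to this chart and substitute $y=\sqrt\tau\,z$. For fixed $z$, Taylor's formula gives $|F(\sqrt\tau z,s-\tau)|^2/\tau\to|z|^2$ as $\tau\to0$. By Fatou's lemma,
$$\lim_{t\uparrow s}I(t)\ \ge\ u(p,s)\int_{\mathbb R^n}(4\pi)^{-n/2}e^{-|z|^2/4}\,dz=u(p,s).$$
So $I(t)\ge u(p,s)$ for every $t<s$. Since $\rho\le(4\pi\tau)^{-n/2}$, the lemma follows. ∎

**Proof of Theorem 1.** By (i), the tensor $A+Bg$ is nonnegative, so its norm is at most its trace $H+nB$. Therefore
$$|A|\le|H|+2nB. \tag{2}$$
By the continuation criterion, it suffices to show that $H$ is bounded. Suppose it is not.

For large $Q\ge\max\{1,2nB\}$, let $s=s(Q)$ be the first time at which $\max_M|H|=Q$, and choose $p$ with $|H|(p,s)=Q$. Since $H$ is bounded on compact time intervals, $s\to T$ as $Q\to\infty$. In particular $s\ge Q^{-2}$ for large $Q$.

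On $M\times[0,s]$ we have $|A|\le2Q$ by (2). The function $u=|H|^\alpha$ is $C^2$ because $\alpha>2$. On $M\times[0,s]$, equation (1) gives
$$(\partial_t-\Delta)u=\alpha|A|^2u-\alpha(\alpha-1)|H|^{\alpha-2}|\nabla H|^2\le4\alpha Q^2u. \tag{3}$$
Apply the lemma with $L=4\alpha Q^2$ and integrate over $0<\tau\le Q^{-2}$:
$$\int_{s-Q^{-2}}^{s}\int_M|H|^\alpha\,d\mu_t\,dt\ \ge\ e^{-4\alpha}Q^\alpha\int_0^{Q^{-2}}(4\pi\tau)^{n/2}\,d\tau\ =\ c\,Q^{\alpha-n-2}\ \ge\ c,$$
where $c=\frac{2}{n+2}(4\pi)^{n/2}e^{-4\alpha}>0$. As $Q\to\infty$ we have $s-Q^{-2}\to T$, so the left side tends to $0$ by (ii). This is a contradiction. ∎

**Remark.** Le and Sesum note that (i) can be replaced by the two conditions $H\ge-l$ and $|A|^2\le C_*H^2+b$. This is the form they apply to mean convex and starshaped hypersurfaces. The proof above covers it, using only the second condition: take $Q^2\ge b$ and replace the bound $|A|^2\le4Q^2$ by $|A|^2\le(C_*+1)Q^2$.

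## 3. A quantitative form

This section is not needed for Theorem 1. It shows that each increase of the maximal curvature by a factor $e$ costs a definite amount of the scale-invariant integral. Put
$$c_n=\frac{\pi^{n/2}}{2(n+2)e^{n+2}} .$$

**Theorem 2.** *Consider either of the following cases.*

*(a) Hypothesis (i) holds, $f=|H|$, and $Q_0=\max\{\max_M|H|(\cdot,0),\,2nB\}$.*

*(b) The flow is arbitrary, $f=|A|$, and $Q_0=\max_M|A|(\cdot,0)$.*

*Then for every $t<T$,*
$$\max_M f(\cdot,t)\le Q_0\exp\Big(1+\frac1{c_n}\int_0^t\!\!\int_M f^{n+2}\,d\mu_\sigma\,d\sigma\Big). \tag{4}$$
*Moreover, the flow extends past $T$ if*
$$\int_0^T\!\!\int_M\frac{f^{n+2}}{\omega(f)}\,d\mu_t\,dt<\infty \tag{5}$$
*for some nondecreasing $\omega:[0,\infty)\to(0,\infty)$ with $\int_1^\infty\frac{dr}{r\,\omega(r)}=\infty$.*

*Proof.* A closed hypersurface is not minimal, so $Q_0>0$. In both cases $|A|\le f+Q_0$, and $u=f^{n+2}$ is a $C^2$ function with
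$$(\partial_t-\Delta)u\le(n+2)|A|^2u .$$
In case (a) this follows from the identity in (3). In case (b) it follows, where $A\neq0$, from the evolution equation $(\partial_t-\Delta)|A|^2=2|A|^4-2|\nabla A|^2$ of [H1]. Where $A=0$, the function $u$ vanishes together with its first and second derivatives.

Let $Q_k=e^kQ_0$ and $s_0=0$. For $k\ge1$, let $s_k$ be the first time at which $\max_Mf=Q_k$, if there is one. On $M\times[0,s_k]$ we have $|A|\le2Q_k$, so
$$(\partial_t-\Delta)u\le Lu,\qquad L=(n+2)(2Q_k)^2 .$$
The maximum principle gives $Q_k^{n+2}\le e^{L(s_k-s_{k-1})}Q_{k-1}^{n+2}$, that is, $s_k-s_{k-1}\ge(2Q_k)^{-2}$. The lemma therefore yields
$$\int_{s_{k-1}}^{s_k}\int_M f^{n+2}\,d\mu_t\,dt\ \ge\ e^{-(n+2)}Q_k^{n+2}\int_0^{(2Q_k)^{-2}}(4\pi\tau)^{n/2}\,d\tau=c_n. \tag{6}$$

Given $t<T$, let $N\ge0$ be the largest index for which $s_N$ exists and $s_N\le t$. Then $\max_Mf(\cdot,t)\le e^{N+1}Q_0$. Summing (6) gives $Nc_n\le\int_0^t\int_Mf^{n+2}$. This proves (4).

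If the flow does not extend, then $f$ is unbounded and every $s_k$ exists. Since $\omega(f)\le\omega(Q_k)$ up to time $s_k$, inequality (6) shows that the integral in (5) is at least
$$c_n\sum_{k\ge1}\frac1{\omega(Q_k)}\ \ge\ c_n\int_{Q_1}^\infty\frac{dr}{r\,\omega(r)}=\infty .$$
This proves the second assertion. ∎

Case (b) with $\omega=1$ is the $L^{n+2}$ criterion of [XYZ, Theorem 1.1]. With $\omega(r)=\log(2+r)$ it is Le's logarithmic improvement [L], obtained here without Moser iteration.

The exponential dependence in (4) is optimal up to the value of $c_n$. Indeed, the shrinking round sphere satisfies
$$\int_0^t\!\!\int_M H^{n+2}\,d\mu_\sigma\,d\sigma=n^{n+1}\,|S^n|\,\log\frac{H(t)}{H(0)} .$$
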